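\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
{\theorembodyfont{\rmfamily}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
}

\newcommand{\qed}{\hfill \mbox{\raggedright \rule{.07in}{.1in}}}
\newenvironment{proof}{\vspace{1ex}\noindent{\bf Proof}\hspace{0.5em}}{\hfill\qed\vspace{1ex}}
\newenvironment{pfof}[1]{\vspace{1ex}\noindent{\bf Proof of #1}\hspace{0.5em}}{\hfill\qed\vspace{1ex}}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\eps}{\epsilon}
\newcommand{\tr}{{\rm tr}}
\newcommand{\fl}{{\rm fl}}
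\newcommand{\ent}{{\mathfrak h}}
\newcommand{\dist}{\operatorname{dist}}

\title{Decay in H\"older norm of transfer operators for semiflows with optimal loss of regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For uniformly and nonuniformly expanding semiflows with exponential tails, we show that exponential decay of correlations is equivalent to exponential decay of the transfer operators in H\"older norm, with an arbitrarily small loss of regularity. Some loss is necessary for every H\"older exponent. When the entropy is finite, the best decay rate is comparable to the loss.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The transfer operator $L$ of a mixing uniformly expanding map, or of a mixing Young tower with exponential tails, has a spectral gap on a space of H\"older functions~\cite{Bowen75,Ruelle78,Young98}. Thus $L^nv$ converges to $\int v$ exponentially fast in the same norm in which $v$ is measured. Norm estimates carry more information than decay of correlations, and they underlie refined limit theorems such as those in~\cite{Gouezel05}.

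Less is known about the transfer operators $L_t$ of a semiflow, since there is no expansion along orbits. Exponential decay of correlations is usually proved by Dolgopyat's method~\cite{Dolgopyat98a}, which works with Laplace transforms; see~\cite{AraujoM16,AGY06,BaladiVallee05}. Tsujii~\cite{Tsujii08,Tsujii10} obtained spectral gaps on anisotropic Sobolev spaces for smooth suspensions of angle-multiplying maps and for contact Anosov flows. Butterley~\cite{Butterley16} showed in an abstract setting that a Dolgopyat estimate gives decay of $L_tv$ in a weak norm, when $v$ lies in the domain of the generator on a strong space.

H\"older norms were studied by Melbourne, Paviato and Terhesiu. In~\cite{MPTgap}, they ruled out spectral gaps on spaces of functions that are H\"older with exponent above $\frac12$, unless these functions are coboundaries. In~\cite{MPT}, the work closest to ours, they proved that $L_tv$ decays exponentially in a piecewise H\"older norm for nonuniformly expanding semiflows. Their theorem assumes a Dolgopyat estimate. It requires $v$ to vanish near the base and the roof of the suspension, and to have $m$ derivatives in the flow direction, where $m$ depends on the constants in the Dolgopyat estimate. They also expressed doubt that mollification could extend it to H\"older observables~\cite[Remark~2.3]{MPT}.

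In this paper, we determine when decay in norm holds for these semiflows. We use a scale of H\"older spaces $\cC^r$, $r>0$, in which the support condition is replaced by a boundary condition that is necessary for $L_tv$ to be continuous. Exponential decay of correlations alone implies that
\[
\Big\|L_tv-\int v\Big\|_r\le Ce^{-c(r'-r)t}\|v\|_{r'}
\quad\text{for all $0\le r<r'\le r+1$,}
\]
and it is also necessary for this. In the weighted supremum norm, decay holds for all piecewise H\"older observables, with no boundary condition. Slower rates of mixing give corresponding rates in norm. The range $r<r'$ cannot be enlarged, because $L_t$ has essential spectral radius~$1$ on every $\cC^r$. Moreover, the decay rate is at most $r'-r$ times the entropy. In the norms of~\cite{MPT}, it follows that $m=3$ always suffices, and we give an example where $m=2$ fails.

The proofs use positivity in place of Laplace transforms. They are based on a renewal equation of the type introduced by Lalley~\cite{Lalley89}; the operator version in~\cite{MT17} is the one used in~\cite{MPT}. The boundary condition is familiar from the theory of piecewise deterministic Markov processes~\cite{Davis84}. Our passage from $L^2$ to uniform bounds adapts a step in~\cite{Dolgopyat98a}. The lower bounds use test functions concentrated near the preimages of a point, in the spirit of the work on essential spectra of expanding maps in~\cite{ColletIsola91}.

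Section~\ref{sec:setup} describes the semiflows and function spaces and states the main results, Theorems~\ref{thm:main} and~\ref{thm:lower}. These are proved in Sections~\ref{sec:proof} and~\ref{sec:lower} respectively.

\vspace{-2ex}
\paragraph{Notation}
Both $a\ll b$ and $a=O(b)$ mean that $|a|\le Cb$. The constant $C$ may depend on the semiflow and on the parameters of the function spaces, but not on the time or the observable. We write $|\cdot|_p$ for $L^p$ norms and $s^-=\max\{-s,0\}$.

\section{Setup and statement of the main results}
\label{sec:setup}

We work with the semiflows of~\cite{MPT}, without assuming a Dolgopyat estimate.

Let $(Y,d)$ be a metric space of diameter at most $1$, with a Borel probability measure $\mu$ and a finite or countable partition $\{Y_j\}$ into sets of positive measure. Let $F:Y\to Y$ preserve $\mu$ and map each $Y_j$ bijectively onto $Y$, with measurable inverse $h_j:Y\to Y_j$. Set $g=d\mu/(d\mu\circ F)$, and let $\varphi:Y\to[2,\infty)$ be a roof function. We suppose that there are $\eta\in(0,1]$, $\lambda>1$ and $C>0$ such that
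\begin{equation}\label{eq:GM}
\begin{gathered}
d(Fy,Fy')\ge\lambda d(y,y'),\\
|\log g(y)-\log g(y')|+|\varphi(y)-\varphi(y')|\le Cd(Fy,Fy')^\eta
\end{gathered}
\end{equation}
whenever $y,y'$ lie in the same partition element. We also fix any $\delta>0$ for which
\begin{equation}\label{eq:tail}
\sum\nolimits_j p_j<\infty,\qquad\text{where } p_j=\mu(Y_j)\exp\big(\delta\sup\nolimits_{Y_j}\varphi\big).
\end{equation}
Write $g_j=g\circ h_j$ and $\varphi_j=\varphi\circ h_j$. After deleting a null set, $\sum_jg_j\equiv1$.

Let $Y^\varphi=\{(y,u):y\in Y,\ 0\le u<\varphi(y)\}$. The semiflow $F_t$ increases the height $u$ at unit speed, and jumps to $(Fy,0)$ when $u$ reaches $\varphi(y)$. It preserves the ergodic probability measure $\mu^\varphi=(\mu\times{\rm Leb})/\bar\varphi$, where $\bar\varphi=\int_Y\varphi\,d\mu$. For an observable $v$ on $Y^\varphi$, we put $\bar v=\int v\,d\mu^\varphi$.

Let $\cH_k$ be the set of inverse branches of $F^k$, with $\cH_0=\{{\rm id}\}$. For $h\in\cH_k$, set
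\[
g_h=\prod_{i=0}^{k-1}g\circ F^i\circ h,\qquad \varphi_h=\sum_{i=0}^{k-1}\varphi\circ F^i\circ h.
\]
The transfer operator $L_t$ is characterised by $\int L_tv\,w\,d\mu^\varphi=\int v\,w\circ F_t\,d\mu^\varphi$. We always use its pointwise version~\cite[Proposition~3.13]{MPT},
\begin{equation}\label{eq:L}
(L_tv)(y,u)=\sum_{k\ge0}\sum_{h\in\cH_k}g_h(y)\,v\big(hy,\,u-t+\varphi_h(y)\big),
\end{equation}
where $v$ is extended by zero outside $Y^\varphi$. This is a weighted average of $v$ over the $F_t$-preimages of $(y,u)$.

\paragraph{Function spaces on $Y^\varphi$}
Let $\|v\|_0=\sup e^{-\delta u}|v(y,u)|$. For $\alpha\in(0,1]$, define the transverse and flow seminorms
\[
|v|^\tr_\alpha=\sup\frac{|v(y,u)-v(y',u)|}{e^{\delta u}\,d(y,y')^{\alpha\eta}},\qquad
|v|^\fl_\alpha=\sup\frac{|v(y,u)-v(y,u')|}{e^{\delta u}\,(u-u')^\alpha}.
\]
The first supremum is over $(y,u),(y',u)\in Y^\varphi$ with $y\neq y'$ in the same $Y_j$. The second is over $y\in Y$ and $0\le u'<u<\varphi(y)$. Let $\cF^\alpha$ be the space of observables for which
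\[
\|v\|_\alpha=\|v\|_0+|v|^\tr_\alpha+|v|^\fl_\alpha<\infty.
\]
Such an observable has a limit $v(y,\varphi(y)-)$ at the top of each fibre.

\begin{defn}\label{def:C}
For $\alpha\in(0,1]$, the space $\cC^\alpha$ consists of those $v\in\cF^\alpha$ that satisfy the \emph{boundary condition}
\begin{equation}\label{eq:BC}
v(y,0)=\sum\nolimits_j g_j(y)\,v(h_jy,\varphi_j(y)-)\quad\text{for all $y\in Y$.}
\end{equation}
For $r>1$, we define inductively $\cC^r=\{v\in\cC^1:\partial_uv\in\cC^{r-1}\}$, with norm $\|v\|_r=\max\{\|v\|_1,\|\partial_uv\|_{r-1}\}$.
\end{defn}

These are Banach spaces containing the constants, and $\|v\|_r\ll\|v\|_{r'}$ for $r\le r'$. Condition~\eqref{eq:BC} cannot be avoided in a statement about H\"older norms. Indeed, for $0<t<1$ the function $(L_tv)(y,\cdot)$ has a jump at $u=t$ equal to the difference of its two sides.

Following~\cite{MPT}, we say that $v$ has \emph{good support} if there is $a>0$ such that $v(y,u)=0$ unless $a\le u\le\varphi(y)-a$. In that case $v$ and its $u$-derivatives satisfy~\eqref{eq:BC}. The norms in~\cite{MPT} are
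\[
\|v\|_{\delta,\eta,m}=\max_{0\le i\le m}\big(\|\partial_u^iv\|_0+|\partial_u^iv|^\tr_1\big),
\]
and $\|v\|_{\delta,\eta,m}\le\|v\|_{m+1}\le2\|v\|_{\delta,\eta,m+1}$.

\paragraph{Decay of correlations}
Give $Y\times\R$ the metric $D((y,u),(y',u'))=d(y,y')^\eta+|u-u'|$. Let $\cT$ be the set of $1$-Lipschitz functions on $Y\times\R$ that vanish outside $Y\times[\frac12,\frac32]$. We regard them as observables on $Y^\varphi$; note that they are bounded by $\frac12$. Define
\[
\rho(t)=\sup_{s\ge t}\,\sup_{v,w\in\cT}\Big|\int v\,w\circ F_s\,d\mu^\varphi-\bar v\,\bar w\Big|,
\qquad \sigma(t)=\max\{\rho(t),e^{-t}\}.
\]
Then $\sigma$ is nonincreasing and $\sigma\le1$. Our first result bounds the decay in norm in terms of $\sigma$, with no further hypothesis.

\begin{thm}\label{thm:main}
There is $c>0$, depending only on the semiflow and $\delta$, with the following properties.
\begin{itemize}
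\item[(a)] For each $\alpha\in(0,1]$, there is $C>0$ such that
\[
\|L_tv-\bar v\|_0\le C\sigma(ct)^{c\alpha}\|v\|_\alpha\quad\text{for all $v\in\cF^\alpha$, $t\ge0$.}
\]
\item[(b)] For each pair $0\le r<r'\le r+1$, there is $C>0$ such that
\[
\|L_tv-\bar v\|_r\le C\sigma(ct)^{c(r'-r)}\|v\|_{r'}\quad\text{for all $v\in\cC^{r'}$, $t\ge0$.}
\]
\end{itemize}
\end{thm}

\begin{cor}\label{cor:exp}
The following are equivalent.
\begin{itemize}
\item[(i)] $\rho(t)=O(e^{-\eps t})$ for some $\eps>0$.
\item[(ii)] There is $c>0$ such that $\|L_tv-\bar v\|_r\ll e^{-c(r'-r)t}\|v\|_{r'}$ for all $0\le r<r'\le r+1$ and $v\in\cC^{r'}$.
\item[(iii)] There are $\eps>0$ and $m\ge1$ such that $\|L_tv\|_{\delta,\eta,1}\ll e^{-\eps t}\|v\|_{\delta,\eta,m}$ for all mean zero $v$ with good support.
\end{itemize}
If they hold, then we can take $m=3$ in~(iii).
\end{cor}

The main theorem of~\cite{MPT} says that (iii) holds, for some $m$ and for small $\delta$, under the Dolgopyat estimate~\cite[(2.4)]{MPT}. Since (i) does not involve $\delta$, Corollary~\ref{cor:exp} applies to all the semiflows covered there, for every $\delta$ satisfying~\eqref{eq:tail}.

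Averaging in time removes both the loss of regularity and the boundary condition.

\begin{cor}\label{cor:av}
Suppose that (i) holds, and let $\alpha\in(0,1]$. There is $\eps>0$ such that
\[
\Big\|\int_t^{t+1}L_sv\,ds-\bar v\Big\|_\alpha\ll e^{-\eps t}\|v\|_\alpha\quad\text{for all $v\in\cF^\alpha$, $t\ge0$.}
\]
\end{cor}

Our second result limits any improvement of Theorem~\ref{thm:main}(b). It requires no mixing. Let $\ent=-\bar\varphi^{-1}\int_Y\log g\,d\mu\in(0,\infty]$. By the formulas of Rokhlin and Abramov, this is the entropy of the semiflow.

\begin{thm}\label{thm:lower}
\begin{itemize}
\item[(a)] Let $r>0$. There is $c>0$ such that for every $t>0$ there is a nonzero, mean zero $v\in\cC^r$ with good support and $\|L_tv\|_r\ge c\|v\|_r$. Moreover, $L_t:\cC^r\to\cC^r$ has essential spectral radius $1$ for every $t>0$.
\item[(b)] Let $0\le r<r'$ and $\ent<\ent'<\infty$. There is $c>0$ such that for every sufficiently large $t$ there is a nonzero, mean zero $v\in\cC^{r'}$ with good support and
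\[
\|L_tv\|_r\ge ce^{-\ent'(r'-r)t}\|v\|_{r'}.
\]
\end{itemize}
\end{thm}

\begin{rmk}
Suppose that (i) holds and $\ent<\infty$. For $0<r'-r\le1$, the best exponential rate of decay from $\cC^{r'}$ to $\cC^r$ then lies between $c(r'-r)$ and $\ent(r'-r)$. We do not determine its exact value. We also do not know whether (i) implies the Dolgopyat estimate. Example~\ref{ex:two} shows that $m=3$ cannot be replaced by $m=2$ in Corollary~\ref{cor:exp}.
\end{rmk}

\begin{rmk}\label{rmk:slow}
The set $\cT$ is precompact in $L^2$, so $\rho(t)\to0$ for every mixing semiflow, and Theorem~\ref{thm:main} then gives decay in norm. If $\rho(t)=O(t^{-q})$ for some $q>0$, then applying part~(b) $\lceil r'-r\rceil$ times gives
\[
\|L_tv-\bar v\|_r\ll t^{-cq(r'-r)}\|v\|_{r'}\quad\text{for all $0\le r<r'$.}
\]
By approximation, this covers the rapidly mixing semiflows of~\cite{Dolgopyat98b,M18} that satisfy~\eqref{eq:GM} and~\eqref{eq:tail}. For them, the decay in norm is superpolynomial when $v\in\bigcap_r\cC^r$.
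\end{rmk}

\begin{rmk}
There is no conflict with~\cite{MPTgap}, since elements of $\cC^r$ may be discontinuous along orbits at the roof. Such jumps are unavoidable for a mixing semiflow. Suppose that $v\in\cC^\alpha$ and that each $L_tv$ is continuous along orbits. Then $t\mapsto(L_tv)(F_tx)$ is constant between crossings of the roof and does not jump at them. Hence $v=(L_tv)\circ F_t$ and $|v-\bar v|_1=|L_tv-\bar v|_1\to0$, so $v$ is constant.
\end{rmk}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

The proof has four steps. Subsection~\ref{sec:renewal} expresses $L_tv$ through a renewal equation. Subsection~\ref{sec:LY} shows that the boundary condition makes the solution H\"older, uniformly in time. Subsection~\ref{sec:sup} uses this regularity to turn decay of correlations into uniform convergence, which is part~(a). Subsection~\ref{sec:interp} deduces part~(b) and the corollaries.

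Write $d_\eta=d^\eta$ and $\gamma=\lambda^{-\eta}<1$. By~\eqref{eq:GM}, there is $K\ge1$ such that for all $j$, all $h\in\cH_k$ and all $y,y'\in Y$,
\begin{equation}\label{eq:dist}
\begin{gathered}
d_\eta(hy,hy')\le\gamma^kd_\eta(y,y'),\qquad g_h(y)\le K\mu(hY),\\
|\varphi_j(y)-\varphi_j(y')|\le Kd_\eta(y,y'),\qquad |g_j(y)-g_j(y')|\le Kg_j(y)\,d_\eta(y,y').
\end{gathered}
\end{equation}
By~\eqref{eq:tail}, $M=\sup_y\sum_jg_j(y)e^{\delta\varphi_j(y)}<\infty$.

\subsection{Renewal equation}
\label{sec:renewal}

For functions $J$ on $Y\times\R$, we write $\int J=\int_Y\int_\R J\,ds\,d\mu$ and define
\[
(PJ)(y,s)=\sum\nolimits_jg_j(y)J(h_jy,s-\varphi_j(y)),\qquad U=\sum_{k\ge0}P^k.
\]
These operators are positive and commute with translations in $s$. Also
\[
(P^kJ)(y,s)=\sum_{h\in\cH_k}g_h(y)J(hy,s-\varphi_h(y)).
\]

Let $v$ be measurable with $\|v\|_0<\infty$, extended by zero as before, and set $\check v(y,s)=v(y,-s)$. We call $V=U\check v$ the \emph{history} of $v$. By~\eqref{eq:L},
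\begin{equation}\label{eq:LV}
(L_tv)(y,u)=V(y,t-u).
\end{equation}
We have $\check v=0$ for $s>0$, and $P^k\check v=0$ for $s\le0$ and $k\ge1$. Hence
\begin{equation}\label{eq:renew}
V(y,s)=v(y,-s)\quad\text{for $s\le0$},\qquad V(y,s)=(PV)(y,s)\quad\text{for $s>0$.}
\end{equation}
Since $\varphi\ge2$, these two relations determine $V$ inductively on $\cD=\{(y,s):s>-\varphi(y)\}$. In particular, the history of $L_tv$ equals $V(y,s+t)$ on $\cD$.

\begin{prop}\label{prop:U}
\begin{itemize}
\item[(a)] If $J$ vanishes outside $Y\times I$, where $I$ is an interval of length at most $1$, then $\sup|UJ|\le\sup|J|$.
\item[(b)] Let $J=P\check v$. Then $V=UJ$ for $s>0$, and
\[
|J(y,s)|\le M\|v\|_0\,e^{-\delta s}1_{\{s>0\}},\qquad \int J=\bar\varphi\,\bar v,\qquad |V(y,s)|\ll\|v\|_0\,e^{\delta s^-}.
\]
\end{itemize}
\end{prop}

\begin{proof}
(a) Follow a branch $h\in\cH_n$ backwards from $y$. The accumulated roof time increases by at least $2$ at each step, so it lies in $s-I$ at most once. Averaging over $h$ with the weights $g_h(y)$ gives $\sum_{k\le n}(P^k1_{Y\times I})(y,s)\le1$.

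(b) We have $V=\check v+UJ$ and
\begin{equation}\label{eq:J}
J(y,s)=\sum\nolimits_jg_j(y)\,v(h_jy,\varphi_j(y)-s)\,1_{\{0<s\le\varphi_j(y)\}}.
\end{equation}
This gives the bound on $J$. It also gives the formula for $\int J$, because $\int_Y\sum_jg_j\,f\circ h_j\,d\mu=\int_Yf\,d\mu$. The bound on $V$ is immediate for $s\le0$. For $s>0$, apply~(a) to the restrictions of $J$ to the sets $Y\times(n,n+1]$ and sum over $n\ge0$.
\end{proof}

\subsection{A Lasota--Yorke inequality}
\label{sec:LY}

\begin{lemma}\label{lem:reg}
Let $\alpha\in(0,1]$. There is $\eps\in(0,\delta]$ such that the following holds for $v\in\cC^\alpha$, with $N=\|v\|_0+|v|^\fl_\alpha$ and $T=|v|^\tr_\alpha$.
\begin{itemize}
\item[(a)] $|V(y,s+\tau)-V(y,s)|\ll N\tau^\alpha e^{\delta s^-}$ for $(y,s)\in\cD$ and $\tau>0$.
\item[(b)] $|V(y,s)-V(y',s)|\ll(N+Te^{-\eps s})\,d_\eta(y,y')^\alpha$ for all $y,y'\in Y$ and $s>0$.
\end{itemize}
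\end{lemma}

\begin{proof}
(a) For $\tau>1$ this follows from Proposition~\ref{prop:U}(b), so let $\tau\le1$. On $\cD$, the function $V(y,s+\tau)-V(y,s)$ is the history of $w=L_\tau v-v$. By the same proposition, it suffices to show that $\|w\|_0\ll N\tau^\alpha$.

If $u\ge\tau$, then $|w(y,u)|=|v(y,u-\tau)-v(y,u)|\le N\tau^\alpha e^{\delta u}$. If $u<\tau$, set $s=\tau-u\in(0,1]$. By~\eqref{eq:renew} and the boundary condition~\eqref{eq:BC},
\[
w(y,u)=\sum\nolimits_jg_j(y)\big\{v(h_jy,\varphi_j(y)-s)-v(h_jy,\varphi_j(y)-)\big\}+v(y,0)-v(y,u).
\]
Hence $|w(y,u)|\le(M+e^\delta)N\tau^\alpha$.

(b) Choose $\eps\in(0,\delta]$ so that $\kappa=\gamma^\alpha M^{\eps/\delta}<1$. By Jensen's inequality, $\gamma^\alpha\sum_jg_je^{\eps\varphi_j}\le\kappa$. Fix $y,y'\in Y$ and $s>0$, and set
\[
\Delta=d_\eta(y,y'),\qquad s_j=s-\min\{\varphi_j(y),\varphi_j(y')\}.
\]
Both $(h_jy,s_j)$ and $(h_jy',s_j)$ lie in $\cD$. Also $s-\varphi_j(y)\le s_j\le s-2$.

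Expand $V(y,s)$ and $V(y',s)$ using $V=PV$. Replace $g_j(y')$ by $g_j(y)$, and replace the times $s-\varphi_j(y)$ and $s-\varphi_j(y')$ by $s_j$. By~\eqref{eq:dist}, Proposition~\ref{prop:U}(b) and part~(a), this changes the $j$th terms by $O(g_j(y)e^{\delta\varphi_j(y)}N\Delta^\alpha)$. So there is a constant $C_0$ such that
\begin{equation}\label{eq:step}
|V(y,s)-V(y',s)|\le C_0N\Delta^\alpha+\sum\nolimits_jg_j(y)\,|V(h_jy,s_j)-V(h_jy',s_j)|.
\end{equation}

We now prove (b), with constant $A=\max\{C_0,M\}/(1-\kappa)$, for $s\in(0,2n]$ by induction on $n$. If $s_j\le0$, then the $j$th difference in~\eqref{eq:step} compares two values of $v$ at height $-s_j$ over $Y_j$. It is at most $Te^{\delta(\varphi_j(y)-s)}\Delta^\alpha$, so these terms contribute at most $MTe^{-\delta s}\Delta^\alpha$. When $n=1$, there are no other terms. When $n>1$, the induction hypothesis shows that the terms with $s_j>0$ contribute at most
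\[
A\gamma^\alpha\sum\nolimits_jg_j(y)\big(N+Te^{-\eps(s-\varphi_j(y))}\big)\Delta^\alpha\le\kappa A(N+Te^{-\eps s})\Delta^\alpha.
\]
The total is at most $A(N+Te^{-\eps s})\Delta^\alpha$, as required.
\end{proof}

\begin{cor}\label{cor:LY}
For each $r>0$, the operators $L_t:\cC^r\to\cC^r$ are bounded uniformly in $t$. For $v\in\cC^\alpha$ with $\alpha\in(0,1]$,
\begin{equation}\label{eq:LY}
\|L_tv\|_\alpha\ll e^{-\eps t}\|v\|_\alpha+\|v\|_0+|v|^\fl_\alpha.
\end{equation}
For $v\in\cC^r$ with $r>1$, we have $\partial_uL_tv=L_t\partial_uv$ and $\int\partial_uv\,d\mu^\varphi=0$.
\end{cor}

\begin{proof}
Let $v\in\cC^\alpha$. By~\eqref{eq:LV}, Proposition~\ref{prop:U}(b) and Lemma~\ref{lem:reg}(a), we have $\|L_tv\|_0+|L_tv|^\fl_\alpha\ll N$. The transverse H\"older constant of $L_tv$ at height $u$ is at most $Te^{\delta(u-t)}$ if $u\ge t$. If $u<t$, it is $O(N+Te^{-\eps(t-u)})$ by Lemma~\ref{lem:reg}(b). Since $\eps\le\delta$, we obtain~\eqref{eq:LY}. As $V$ is continuous in $s$ on $\cD$, the identity $V(y,t)=(PV)(y,t)$ is the boundary condition for $L_tv$.

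Now let $v\in\cC^r$ with $r>1$, and let $W$ be the history of $\partial_uv$. Set
\[
\widetilde V(y,s)=v(y,0)-\int_0^sW(y,\tau)\,d\tau,\qquad (y,s)\in\cD.
\]
Then $\widetilde V(y,s)=v(y,-s)$ for $s\le0$. For $s>0$, condition~\eqref{eq:BC} gives
\[
(P\widetilde V)(y,s)=\sum\nolimits_jg_j(y)v(h_jy,\varphi_j(y)-)-\int_0^s(PW)(y,\tau)\,d\tau=\widetilde V(y,s).
\]
Hence $\widetilde V=V$ on $\cD$. Since $W$ is continuous in $s$, it follows that $\partial_uL_tv=L_t\partial_uv$. Boundedness on $\cC^r$ now follows by induction. Finally, integrating~\eqref{eq:BC} over $Y$ gives $\int_Y\{v(y,\varphi(y)-)-v(y,0)\}\,d\mu=0$, so $\partial_uv$ has mean zero.
\end{proof}

\subsection{From correlations to uniform convergence}
\label{sec:sup}

\begin{lemma}\label{lem:test}
There is $c_1>0$ such that $|V(y,t)-\bar v|\ll\sigma(t/2)^{c_1}$ for all $v\in\cT$, $y\in Y$ and $t>0$.
\end{lemma}

\begin{proof}
Define $Z(y,s)=|V(y,s)-\bar v|$ for $s>0$ and $Z(y,s)=1$ for $s\le0$. Since $|v|\le\frac12$, we have $|V-\bar v|\le Z\le1$, and hence $Z\le PZ$ on $Y\times\R$. By Lemma~\ref{lem:reg} with $\alpha=1$, the functions $V$ and $Z$ are Lipschitz on $Y\times(0,\infty)$, uniformly in $v\in\cT$.

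We first test $L_tv$ against itself. Fix a Lipschitz function $\chi:\R\to[0,1]$ that is supported in $[\frac12,\frac32]$ and equals $1$ on $[\frac34,\frac54]$. For $t\ge2$, the function $w(y,u)=\chi(u)(V(y,t-u)-\bar v)$ lies in a fixed multiple of $\cT$. Therefore
\[
\int_Y\int_\R\chi(u)Z(y,t-u)^2\,du\,d\mu=\bar\varphi\int(L_tv-\bar v)\,w\,d\mu^\varphi\ll\rho(t).
\]
So $\int_Y\int_s^{s+1/2}Z^2\ll\rho(s)$ for $s\ge1$. By Cauchy--Schwarz,
\begin{equation}\label{eq:L1}
\int_Y\int_s^{s+R}Z\ll R\,\rho(s)^{1/2}\quad\text{for all $s,R\ge1$.}
\end{equation}

Next, let $\ell\in(0,\frac12]$, and let $k$ be the least integer with $\gamma^k\le\ell$. There is a constant $B\ge2$, independent of $\ell$, such that $R=B\log(1/\ell)$ satisfies
\[
\sum_{h\in\cH_k:\ \varphi_h(y)>R}g_h(y)\le M^ke^{-\delta R}\le\ell.
\]
Suppose that $t\ge R+1$. If $h\in\cH_k$ and $\varphi_h(y)\le R$, then the box
\[
hY\times[t-\varphi_h(y),\,t-\varphi_h(y)+\ell]
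\]
has diameter at most $2\ell$ and lies in $Y\times[t-R,t+1]$. Comparing $Z$ with its average over this box gives
\[
Z(hy,t-\varphi_h(y))\ll\ell+\frac1{\ell\,\mu(hY)}\int_{hY}\int_{t-R}^{t+1}Z.
\]
Now use $Z\le P^kZ$, the bound $g_h\le K\mu(hY)$ and~\eqref{eq:L1}. The sets $hY$ partition $Y$, so
\[
Z(y,t)\ll\ell+\ell^{-1}(R+1)\rho(t-R)^{1/2}\ll\ell+\ell^{-2}\rho(t-R)^{1/2}.
\]

Take $c_1=\min\{\frac16,\frac1{2B}\}$ and $\ell=\sigma(t/2)^{c_1}$. We may assume that $t\ge2$ and $\ell\le\frac12$, since otherwise $\ell$ is bounded below and the claim follows from $Z\le1$. As $\sigma(t/2)\ge e^{-t/2}$, we have $R\le t/4$. Hence $t\ge R+1$ and $\rho(t-R)^{1/2}\le\sigma(t/2)^{1/2}\le\ell^3$. It follows that $Z(y,t)\ll\ell$.
\end{proof}

By translation, the lemma has the following form. Let $J$ be $A$-Lipschitz and vanish outside $Y\times[a-\frac12,a+\frac12]$. Then for $t>a+1$,
\begin{equation}\label{eq:key}
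\Big|(UJ)(y,t)-\bar\varphi^{-1}\int J\Big|\ll A\,\sigma\big((t-a-1)/2\big)^{c_1}.
\end{equation}
For general $v\in\cF^\alpha$, the function $P\check v$ is discontinuous. We shall trap it between Lipschitz functions.

\begin{pfof}{Theorem~\ref{thm:main}(a)}
Let $\|v\|_\alpha\le1$, $J=P\check v$ and $\ell\in(0,\frac14]$. Define
\[
B_j=\big\{(y,s):\min\{|s|,|s-\varphi_j(y)|\}\le(K+1)\ell\big\}.
\]
Let $z=(y,s)$ and $z'=(y',s')$ with $D(z,z')\le\ell$. At both points, the $j$th term in~\eqref{eq:J} is $O(p_je^{-\delta s})$. If $z\notin B_j$, then the indicator function in this term takes the same value at $z$ and $z'$. When that value is $1$, the heights $\varphi_j(y)-s$ and $\varphi_j(y')-s'$ differ by $O(\ell)$. The smaller height occurs in the fibres over both $h_jy$ and $h_jy'$. Comparing through this height and using~\eqref{eq:dist}, we see that the $j$th term changes by $O(p_je^{-\delta s}\ell^\alpha)$. Thus
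\begin{equation}\label{eq:osc}
|J(z)-J(z')|\ll e^{-\delta s}\Big(\ell^\alpha+\sum\nolimits_jp_j1_{B_j}(z)\Big).
\end{equation}

Write $J=\sum_{n\ge0}J_n$, where $J_n(y,s)=\max\{0,1-|4s-n|\}J(y,s)$. Then $|J_n|\le b_n$, where $b_n$ is a constant multiple of $e^{-\delta n/4}$. Define
\begin{align*}
J_n^+(z)&=\sup\nolimits_{z'}\{J_n(z')-2b_n\ell^{-1}D(z,z')\},\\
J_n^-(z)&=\inf\nolimits_{z'}\{J_n(z')+2b_n\ell^{-1}D(z,z')\}.
\end{align*}
These functions are $2b_n\ell^{-1}$-Lipschitz, and $J_n^-\le J_n\le J_n^+$. Only the points $z'$ with $D(z,z')\le\ell$ affect the supremum and infimum. Hence $J_n^\pm$ vanishes for $|s-n/4|\ge\frac12$. Since each $B_j$ has measure $O(\ell)$, it also follows from~\eqref{eq:osc} and~\eqref{eq:tail} that
\[
\int(J_n^+-J_n^-)\ll b_n\ell^\alpha.
\]

Let $t\ge4$. If $n\le t$, then $t-n/4-1\ge t/2$. Applying~\eqref{eq:key} to $J_n^\pm$ and using positivity of $U$, we get
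\[
\Big|(UJ_n)(y,t)-\bar\varphi^{-1}\int J_n\Big|\ll b_n\big(\ell^\alpha+\ell^{-1}\sigma(t/4)^{c_1}\big).
\]
If $n>t$, the left-hand side is $O(b_n)$ by Proposition~\ref{prop:U}(a). Summing over $n$ and using Proposition~\ref{prop:U}(b),
\[
|V(y,t)-\bar v|\ll\ell^\alpha+\ell^{-1}\sigma(t/4)^{c_1}+e^{-\delta t/4}.
\]
Take $\ell=\frac14\sigma(t/4)^{c_1/2}$ and $c_2=\min\{c_1/2,\delta\}$. Then $|V(y,t)-\bar v|\ll\sigma(t/4)^{c_2\alpha}$. This also holds for $0\le t\le4$, since $V$ is bounded there.

Finally, use~\eqref{eq:LV}. For $u\le t/2$, we obtain $|(L_tv)(y,u)-\bar v|\ll\sigma(t/8)^{c_2\alpha}$. For $u>t/2$, Proposition~\ref{prop:U}(b) gives
\[
e^{-\delta u}|(L_tv)(y,u)-\bar v|\ll e^{-\delta u}(1+e^{\delta(u-t)})\ll e^{-\delta t/2}.
\]
Therefore
\begin{equation}\label{eq:sup}
\|L_tv-\bar v\|_0\ll\sigma(t/8)^{c_2\alpha}\|v\|_\alpha\quad\text{for all $v\in\cF^\alpha$,}
\end{equation}
which proves part~(a).
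\end{pfof}

\subsection{From uniform convergence to H\"older norms}
\label{sec:interp}

\begin{pfof}{Theorem~\ref{thm:main}(b)}
Let $\eps$ be the constant in~\eqref{eq:LY} for $\alpha=1$, and set $c_3=\min\{c_2,\eps\}$. Let $\theta=r'-r\in(0,1]$. We may suppose that $\bar v=0$ and $\|v\|_{r'}\le1$. We show that $\|L_tv\|_r\ll\sigma(t/32)^{c_3\theta}$.

\emph{Case 1: $r'\le1$.} The definitions give the interpolation inequality $\|w\|_r\ll\|w\|_0^{1-r/r'}\|w\|_{r'}^{r/r'}$. Apply it to $w=L_tv$. By Corollary~\ref{cor:LY} and~\eqref{eq:sup} with $\alpha=r'$, we obtain $\|L_tv\|_r\ll\sigma(t/8)^{c_2\theta}$.

\emph{Case 2: $r=1$.} Let $w=L_{t/2}v$. By Corollary~\ref{cor:LY}, $\|w\|_1\ll1$ and $\partial_uw=L_{t/2}\partial_uv$. Both $v$ and $\partial_uv$ have mean zero and are bounded in $\cF^\theta$. Hence by~\eqref{eq:sup},
\[
\|w\|_0+|w|^\fl_1\le\|w\|_0+\|\partial_uw\|_0\ll\sigma(t/16)^{c_2\theta}.
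\]
Applying~\eqref{eq:LY} to $L_tv=L_{t/2}w$ gives
\[
\|L_tv\|_1\ll e^{-\eps t/2}+\sigma(t/16)^{c_2\theta}\ll\sigma(t/16)^{c_3\theta}.
\]

\emph{Case 3: $r<1<r'$.} By Cases~1 and~2,
\[
\|L_tv\|_r\ll\sigma(t/16)^{c_2(1-r)}\|L_{t/2}v\|_1\ll\sigma(t/32)^{c_3(1-r)+c_3(r'-1)}.
\]

\emph{Case 4: $r>1$.} We use induction on $\lceil r\rceil$. By Corollary~\ref{cor:LY}, we have $\|L_tv\|_r=\max\{\|L_tv\|_1,\|L_t\partial_uv\|_{r-1}\}$. The first term is covered by Case~2, since $\|v\|_{1+\theta}\ll1$. The second is covered by the induction hypothesis, since $\partial_uv$ has mean zero and $\|\partial_uv\|_{r-1+\theta}\le1$.

Both parts of the theorem now hold with $c=\min\{c_3,\frac1{32}\}$.
\end{pfof}

\begin{pfof}{Corollary~\ref{cor:exp}}
Theorem~\ref{thm:main}(b) shows that (i) implies~(ii). Taking $r=2$ and $r'=3$ in~(ii) gives (iii) with $m=3$.

Assume~(iii), and let $v\in\cT$ and $\ell\in(0,\frac18]$. Let $v_\ell$ be a standard mollification of $v$ in the variable $u$ at scale $\ell$. Then $v_\ell$ is supported in $Y\times[\frac38,\frac{13}8]$, has mean $\bar v$, and satisfies $|v-v_\ell|\le\ell$ and $\|v_\ell\|_{\delta,\eta,m}\ll\ell^{-m}$. For $0\le\tau\le\frac14$, the function $L_\tau v_\ell$ is a translate of $v_\ell$, so $v_\ell-L_\tau v_\ell$ has mean zero and good support. By~(iii),
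\[
|L_tv_\ell-L_{t+\tau}v_\ell|_1\ll\ell^{-m}e^{-\eps t}.
\]
Thus $L_tv_\ell$ converges in $L^1$, with error $O(\ell^{-m}e^{-\eps t})$. The limit is fixed by every $L_t$, so it equals $\bar v$ by ergodicity. Hence $|L_tv-\bar v|_1\ll\ell+\ell^{-m}e^{-\eps t}$. Choosing $\ell=\frac18e^{-\eps t/(m+1)}$ gives~(i).
\end{pfof}

\begin{pfof}{Corollary~\ref{cor:av}}
Let $Q=\int_0^1L_\tau\,d\tau$. This operator commutes with $L_t$. If $w$ has history $W$, then $(Qw)(y,u)=\int_{-u}^{1-u}W(y,s)\,ds$. By Proposition~\ref{prop:U}(b),
\begin{equation}\label{eq:Q}
\|Qw\|_0+|Qw|^\fl_\alpha\ll\|w\|_0.
\end{equation}
Integrating $W=PW$ over $s\in(0,1)$ shows that $Qw$ satisfies~\eqref{eq:BC}.

Let $\|v\|_\alpha\le1$ and $\bar v=0$. For $0<s\le1$, the history $V(y,s)$ equals the sum~\eqref{eq:J}, and all the indicator functions equal $1$. As in the proof of~\eqref{eq:osc}, it follows that $|V(y,s)-V(y',s)|\ll d_\eta(y,y')^\alpha$ for these $s$. Together with~\eqref{eq:renew} for $s\le0$, this gives $|Qv|^\tr_\alpha\ll1$. So $Qv$ is bounded in $\cC^\alpha$, and hence so is $w=L_{t/2}Qv=QL_{t/2}v$. By~\eqref{eq:LY} and~\eqref{eq:Q},
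\[
\|L_tQv\|_\alpha=\|L_{t/2}w\|_\alpha\ll e^{-\eps t/2}+\|L_{t/2}v\|_0.
\]
The last term decays exponentially by Theorem~\ref{thm:main}(a).
\end{pfof}

\section{Proof of Theorem~\ref{thm:lower}}
\label{sec:lower}

The lower bounds come from observables that depend only on the height. A function $f\in C_c^\infty(0,2)$ defines an observable $(y,u)\mapsto f(u)$, also denoted $f$. It has good support, and it has mean zero if $\int_\R f=0$. If $\ell\le1$ and $|f^{(i)}|\ll\ell^{-i}$ for $0\le i\le\lceil r\rceil$, then $\|f\|_r\ll\ell^{-r}$.

Let $E=Y\times[\frac34,\frac54]$ and $c_0=\frac14\mu^\varphi(E)$. Fix $a\in(0,\frac1{16})$ so small that
\[
\Omega=\{(y,u)\in Y^\varphi:a\le u\le a^{-1},\ u<\varphi(y)-a\}
\]
has measure at least $1-c_0$. Let $t>0$, and let $E'\subset E$ have measure at least $3c_0$. Since $0\le L_t1_{E'}\le1$, we have $\int_\Omega L_t1_{E'}\,d\mu^\varphi\ge2c_0$. So we can choose
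\begin{equation}\label{eq:x}
x=(y,u)\in\Omega\quad\text{with}\quad(L_t1_{E'})(x)\ge2c_0.
\end{equation}
Let $\nu$ be the distribution of the heights of the $F_t$-preimages of $x$, weighted as in~\eqref{eq:L}. This is a purely atomic probability measure. If $f$ is supported in $[\frac14,\frac74]$ and $|\tau|\le a$, then
\[
(L_tf)(y,u+\tau)=\int f(b+\tau)\,d\nu(b).
\]

Fix an even function $\phi\in C_c^\infty(-a,a)$ with integral $1$ and with vanishing moments of orders $1,\dots,\lceil r\rceil$. For $j\ge0$, set $\phi_j(\tau)=2^j\phi(2^j\tau)$ and $\psi_j=\phi_j-\phi_{j-1}$, where $\phi_{-1}=0$. Define
\[
\Lambda_jw=\int\psi_j(\tau)\,w(y,u+\tau)\,d\tau.
\]
For $j\ge1$, the moments of $\psi_j$ of orders $0,\dots,\lceil r\rceil$ vanish. By Taylor's formula and the expression for $L_tf$ above,
\begin{equation}\label{eq:Lam}
|\Lambda_jw|\ll2^{-jr}\|w\|_r,\qquad \Lambda_jL_tf=\int\psi_j*f\,d\nu\qquad\text{for $j\ge0$.}
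\end{equation}
The implied constant does not depend on $t$ or on $x\in\Omega$.

\begin{pfof}{Theorem~\ref{thm:lower}(a)}
Fix $t$ and take $E'=E$. Choose a finite set $S\subset[\frac34,\frac54]$ with $\nu(S)\ge c_0$, and let
\[
f_j=2^{-j(r+1)}\sum_{b\in S}\psi_j(\,\cdot-b).
\]
For large $j$, the summands have disjoint supports. Then $f_j$ has mean zero, $\sup|f_j|\ll2^{-jr}$ and $\|f_j\|_r\le C$, where $C$ is independent of $t$.

Since $\psi_j(\tau)=2^{j-1}\psi_1(2^{j-1}\tau)$, the functions $2^{jr}\psi_j*f_j$ converge boundedly and pointwise to $\frac12|\psi_1|_2^2\,1_S$. By~\eqref{eq:Lam},
\[
\lim_{j\to\infty}2^{jr}\Lambda_jL_tf_j\ge\tfrac12c_0|\psi_1|_2^2>0.
\]
Hence $\liminf_j\|L_tf_j\|_r\ge c'$, where $c'>0$ is independent of $t$. This proves the first statement.

For fixed $j$, we have $\Lambda_jL_tf_i\to0$ as $i\to\infty$, because $r>0$. Therefore
\[
\liminf_{j\to\infty}\,\liminf_{i\to\infty}\|L_t(f_j-f_i)\|_r\ge c'.
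\]
If $G$ is a compact operator on $\cC^r$, then $Gf_j$ converges along a subsequence, and it follows that $\|L_t-G\|\ge c'/(2C)$. So the essential norm of $L_t^n=L_{nt}$ is bounded below uniformly in $n$. It is also bounded above by Corollary~\ref{cor:LY}. Thus the essential spectral radius of $L_t$ is~$1$.
\end{pfof}

\begin{pfof}{Theorem~\ref{thm:lower}(b)}
Let $G_t(z)$ be the weight in~\eqref{eq:L} of the point $z\in Y^\varphi$ as a preimage of $F_tz$. It is the product of the values of $g$ at the roof crossings of the orbit of $z$ up to time $t$. By the ergodic theorem for $\varphi$ and $\log g$, we have $-t^{-1}\log G_t\to\ent$ almost everywhere.

Put $n=e^{\ent't}$ and $E'=\{z\in E:G_t(z)\ge1/n\}$. For large $t$, this set has measure at least $3c_0$, so we can choose $x$ as in~\eqref{eq:x}. At most $n$ preimages of $x$ lie in $E'$. Their heights form a set $S\subset[\frac34,\frac54]$ with $\#S\le n$ and $\nu(S)\ge2c_0$.

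Let $\ell=c_0/(2n)$, and define
\[
f_*(b)=\max\{0,1-\dist(b,S)/\ell\},\qquad
f(b)=f_*(b)-\max\{0,2-4|b-1|\}\int_\R f_*.
\]
We have $\int_\R f_*\le n\ell=c_0/2$. So $f$ is supported in $[\frac12,\frac32]$, has Lipschitz constant $O(n)$, and satisfies
\[
|f|\le1,\qquad\int_\R f=0,\qquad\int f\,d\nu\ge c_0.
\]
Hence there is $q\ge0$ with $2^q\ll n$ such that $\int\phi_q*\phi_q*f\,d\nu\ge c_0/2$.

Now $\phi_q*\phi_q=\sum_{j=0}^q\psi_j*(\phi_j+\phi_{j-1})$. The functions $f_j=(\phi_j+\phi_{j-1})*f$ are smooth, have mean zero, are supported in $[\frac14,\frac74]$, and satisfy $\|f_j\|_{r'}\ll2^{jr'}$. Let $\kappa$ be the maximum of $\|L_tf_j\|_r/\|f_j\|_{r'}$ over the nonzero $f_j$ with $j\le q$. By~\eqref{eq:Lam},
\[
\frac{c_0}2\le\sum_{j=0}^q\Lambda_jL_tf_j\ll\kappa\sum_{j=0}^q2^{j(r'-r)}\ll\kappa\,n^{r'-r}.
\]
Thus $\kappa\ge ce^{-\ent'(r'-r)t}$ for some $c>0$ independent of $t$.
\end{pfof}

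\begin{example}\label{ex:two}
We show that $m=2$ does not suffice in Corollary~\ref{cor:exp}. Let $F$ be the doubling map on $Y=[0,1)$ with Lebesgue measure, and let $\varphi(y)=2+y+y^2$. Given $\eta\in(0,1]$, set $d(y,y')=2^{-n/\eta}$, where $n$ is the number of initial binary digits that $y$ and $y'$ share. Then~\eqref{eq:GM} and~\eqref{eq:tail} hold.

For $k\ge1$, the branches $h(y)=2^{-k}y$ and $\tilde h(y)=2^{-k}y+1-2^{-k}$ satisfy $\varphi_{\tilde h}'-\varphi_h'\ge\frac12$. This is the uniform nonintegrability condition, under which~\cite{BaladiVallee05} gives exponential decay of correlations for $C^1$ observables. Each element of $\cT$ is within $O(\ell)$ in $L^1$ of a function with $C^1$ norm $O(\ell^{-2})$. So condition~(i) holds.

Let $t>a^{-1}$, and choose $x=(y,u)$ as in~\eqref{eq:x} with $E'=E$. The measure $\nu$ has finitely many atoms. Using small bumps around those in $[\frac34,\frac54]$, choose $f\in C_c^\infty(\frac12,\frac32)$ with $\int_\R f=0$ and $|f|,|f'|,|f''|\le1$, such that $f''=1$ at these atoms and $f''=0$ at the others. Then $\|f\|_{\delta,\eta,2}\le1$. The weights $g_h$ are constant, and $\varphi_h'\ge\frac12$ for $h\neq{\rm id}$. The identity branch does not contribute, since $u<t$. Hence
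\[
(\partial_y\partial_uL_tf)(y,u)=\sum_{k\ge1}\sum_{h\in\cH_k}g_h\,\varphi_h'(y)\,f''(u-t+\varphi_h(y))\ge c_0.
\]
Changing one late binary digit of $y$ gives points $y'\to y$ with $|y-y'|=\frac12d(y,y')^\eta$. It follows that $\|L_tf\|_{\delta,\eta,1}\ge\frac12c_0e^{-\delta/a}$. This lower bound is independent of $t$, so (iii) fails for $m=2$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AraujoM16}
V.~Ara\'ujo and I.~Melbourne. Exponential decay of correlations for nonuniformly hyperbolic flows with a $C^{1+\alpha}$ stable foliation, including the classical Lorenz attractor. \emph{Ann. Henri Poincar\'e} \textbf{17} (2016) 2975--3004.

\bibitem{AGY06}
A.~Avila, S.~Gou\"ezel and J.-C.~Yoccoz. Exponential mixing for the Teichm\"uller flow. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} \textbf{104} (2006) 143--211.

\bibitem{BaladiVallee05}
V.~Baladi and B.~Vall\'ee. Exponential decay of correlations for surface semi-flows without finite Markov partitions. \emph{Proc. Amer. Math. Soc.} \textbf{133} (2005) 865--874.

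\bibitem{Bowen75}
R.~Bowen. \emph{Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms}. Lecture Notes in Math. \textbf{470}, Springer, Berlin, 1975.

\bibitem{Butterley16}
O.~Butterley. A note on operator semigroups associated to chaotic flows. \emph{Ergodic Theory Dynam. Systems} \textbf{36} (2016) 1396--1408.

\bibitem{ColletIsola91}
P.~Collet and S.~Isola. On the essential spectrum of the transfer operator for expanding Markov maps. \emph{Comm. Math. Phys.} \textbf{139} (1991) 551--557.

\bibitem{Davis84}
M.~H.~A. Davis. Piecewise-deterministic Markov processes: a general class of non-diffusion stochastic models. \emph{J. Roy. Statist. Soc. Ser. B} \textbf{46} (1984) 353--388.

\bibitem{Dolgopyat98a}
D.~Dolgopyat. On decay of correlations in Anosov flows. \emph{Ann. of Math.} \textbf{147} (1998) 357--390.

\bibitem{Dolgopyat98b}
D.~Dolgopyat. Prevalence of rapid mixing in hyperbolic flows. \emph{Ergodic Theory Dynam. Systems} \textbf{18} (1998) 1097--1114.

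\bibitem{Gouezel05}
S.~Gou\"ezel. Berry--Esseen theorem and local limit theorem for non uniformly expanding maps. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{41} (2005) 997--1024.

\bibitem{Lalley89}
S.~P. Lalley. Renewal theorems in symbolic dynamics, with applications to geodesic flows, noneuclidean tessellations and their fractal limits. \emph{Acta Math.} \textbf{163} (1989) 1--55.

\bibitem{M18}
I.~Melbourne. Superpolynomial and polynomial mixing for semiflows and flows. \emph{Nonlinearity} \textbf{31} (2018) R268--R316.

\bibitem{MPT}
I.~Melbourne, N.~Paviato and D.~Terhesiu. Decay in norm of transfer operators for semiflows. arXiv:2102.00026.

\bibitem{MPTgap}
I.~Melbourne, N.~Paviato and D.~Terhesiu. Nonexistence of spectral gaps in H\"older spaces for continuous time dynamical systems. arXiv:2104.04608.

\bibitem{MT17}
I.~Melbourne and D.~Terhesiu. Operator renewal theory for continuous time dynamical systems with finite and infinite measure. \emph{Monatsh. Math.} \textbf{182} (2017) 377--431.

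\bibitem{Ruelle78}
D.~Ruelle. \emph{Thermodynamic Formalism}. Encyclopedia of Math. and its Applications \textbf{5}, Addison-Wesley, Reading, 1978.

\bibitem{Tsujii08}
M.~Tsujii. Decay of correlations in suspension semi-flows of angle-multiplying maps. \emph{Ergodic Theory Dynam. Systems} \textbf{28} (2008) 291--317.

\bibitem{Tsujii10}
M.~Tsujii. Quasi-compactness of transfer operators for contact Anosov flows. \emph{Nonlinearity} \textbf{23} (2010) 1495--1545.

\bibitem{Young98}
L.-S. Young. Statistical properties of dynamical systems with some hyperbolicity. \emph{Ann. of Math.} \textbf{147} (1998) 585--650.

\end{thebibliography}
\end{document}
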